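\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\bd}{\mathbb{D}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\p}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\gi}{{1/\gamma}}
\newcommand{\ep}{\epsilon}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\qq}{\langle q\rangle}
\DeclareMathOperator{\nneg}{neg}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A Weyl law for Toeplitz operators on Bergman space]
{A sharp Weyl law for Toeplitz operators on Bergman space with logarithmically decaying symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
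Let $T_\p$ be the Toeplitz operator on the Bergman space of the unit disk with symbol
$$
\p(re^{i\theta})=b(\theta)\,(1+\log(1/(1-r)))^{-\g},\quad \g>0,
$$
and let $n(s,T_\p)$ be the counting function of its singular values. Koïta, Kupin, Naboko and Touré found the leading term of $\log n(s,T_\p)$ for continuous $b$. We find the asymptotics of the counting function itself,
$$
n(s,T_\p)\sim\frac1{2e^{1+\g_E}}\int_0^{2\pi}\exp\big((|b(\theta)|/s)^\gi\big)\,\frac{d\theta}{2\pi},\quad s\to0+,
$$
where $\g_E$ is Euler's constant. This holds for every piecewise Dini--Lipschitz function $b$, and no weaker condition on the modulus of continuity suffices. For $b\in C^\alpha$, a refined main term $N$ has remainder $O(N^{1-2\alpha}\log^2N)$ if $\alpha<1/2$, which is optimal, and a remainder bounded by a power of $\log N$ if $\alpha\ge1/2$. We also extend the logarithmic asymptotics to all $b\in L^\infty$ and give an application to banded matrices.
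\end{abstract}

\maketitle

\section*{Introduction}

This article is about counting the singular values of a Toeplitz operator whose symbol tends to zero logarithmically at the boundary. We begin with notation.

Let $\bd$ be the unit disk with the measure $dA=dxdy/\pi$. The unit circle $\bt$ is identified with $\br/2\pi\bz$ and carries the measure $dm=d\theta/2\pi$. The Bergman space $L^2_a(\bd)$ consists of the analytic functions in $L^2(\bd)$. The orthogonal projection $P_+$ onto it has the kernel $(1-z\bar w)^{-2}$, and the Toeplitz operator with symbol $\p\in L^\infty(\bd)$ is $T_\p f:=P_+\p f$, $f\in L^2_a(\bd)$; see Hedenmalm--Korenblum--Zhu \cite{hkz}. For a compact operator $T$ with singular values $s_n(T)$, we put $n(s,T):=\#\{n:s_n(T)>s\}$.

For positive symbols, the order of decay of $s_n(T_\p)$ is described by El-Fallah--Mahzouli--Marrhich--Naqos \cite{emmn} and El-Fallah--El Ibbaoui \cite{ee}, and in several variables by Chen--Ouyang--Tang \cite{cot}. Exact asymptotics are known for special classes of symbols. If $\p(re^{i\theta})=b(\theta)(1-r)^\g$ with $0\ne b\in C(\bt)$, a theorem of Pushnitski \cite{pu} can be written as
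\begin{equation}\label{e:pu}
n(s,T_\p)\sim\Gamma(1+\g)^\gi\,\mathcal A\{|\p|>s\},\qquad d\mathcal A:=(1-|z|^2)^{-2}dA .
\end{equation}
We deal with the logarithmic scale. Fix $\g>0$ and, for a complex-valued $b\in L^\infty(\bt)$, set
$$
\p_0(r):=\Big(1+\log\frac1{1-r}\Big)^{-\g},\qquad \p(re^{i\theta}):=b(\theta)\p_0(r),\qquad T[b]:=T_\p .
$$
Our starting point is the main result of Koïta--Kupin--Naboko--Touré.

\begin{theorem}[\cite{kknt}]\label{t:old}
If $b$ is continuous or piecewise continuous, then
\begin{equation}\label{e:old}
\lim_{n\to\infty}(\log n)^\g s_n(T[b])=\|b\|_\infty .
\end{equation}
\end{theorem}

Unlike \eqref{e:pu}, this determines $n(s,T[b])$ only up to a factor $\exp(o(s^{-\gi}))$. We shall determine it up to a small additive error. The eigenvalues of the radial operator $T[1]$ are $\mu(1),\mu(2),\dots$, where
$$
\mu(x)=\mu_\g(x):=2x\int_0^1r^{2x-1}\p_0(r)\,dr
$$
decreases from $1$ to $0$ on $(0,\infty)$. Put $\Xi(v):=\mu^{-1}(v^{-\g})$ for $v>1$, where $\mu^{-1}$ is the inverse function, and $\Xi(v):=0$ for $0\le v\le1$. We use the large parameter $t=s^{-\gi}$ and write
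\begin{gather*}
\nu(t,b):=n(t^{-\g},T[b]),\\
N(t,b):=\int_\bt\Xi(t|b|^\gi)\,dm,\qquad Z(t,b):=\int_\bt\exp(t|b|^\gi)\,dm .
\end{gather*}

The modulus of continuity of $b$ is denoted by $\omega_b$. A \emph{modulus} is a continuous nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ such that $\omega(0)=0$ and $\omega^2$ is concave, and $C^\omega:=\{b:\omega_b\le C\omega\}$. The Dini--Lipschitz condition is
\begin{equation}\label{e:dl}
\lim_{h\to0+}\omega(h)\log(1/h)=0 ,
\end{equation}
and $b$ is called Dini--Lipschitz if $\omega_b$ satisfies it. A property holds \emph{piecewise} if it holds on each of finitely many open arcs whose closures cover $\bt$. Here is the main result.

\begin{theorem}\label{t:main}
Let $b$ be piecewise Dini--Lipschitz and $\|b\|_\infty>0$. Then, as $t\to\infty$,
\begin{equation}\label{e:weyl}
\nu(t,b)\sim\kappa Z(t,b),\qquad \kappa:=\frac1{2e^{1+\g_E}},
\end{equation}
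where $\g_E$ is Euler's constant. Moreover, with $N=N(t,b)$, the following holds.
\begin{enumerate}
\item If $b$ is piecewise $C^\omega$ for a modulus $\omega$ satisfying \eqref{e:dl}, then for each $\ep>0$
\begin{equation}\label{e:rem}
\nu(t,b)=N+O\big(N\omega(1/N)^2\log^2N+N^\ep\big).
\end{equation}
In particular, the remainder is $O(N^{1-2\alpha}\log^2N)$ if $b$ is piecewise $C^\alpha$, $0<\alpha<1/2$.
\item If $b$ is piecewise $C^{1/2}$, then $\nu(t,b)=N+O(\log^{4+2\g}N)$.
\end{enumerate}
\end{theorem}

Formula \eqref{e:weyl} is equivalent to $n(s,T_\p)\sim e^{-\g_E}\mathcal A\{|\p|>s\}$, see \eqref{e:area}. The constant $e^{-\g_E}$ is the limit of the constant in \eqref{e:pu} as $\g\to0$.

It is natural to expect \eqref{e:weyl} for every continuous $b$, but this is false. Both the hypothesis \eqref{e:dl} and the remainder in \eqref{e:rem} are optimal, in the following sense.

\begin{theorem}\label{t:sharp}
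Let $\omega$ be a modulus.
\begin{enumerate}
\item If \eqref{e:dl} fails, there is a positive $b\in C^\omega$ with $\liminf_{t\to\infty}\nu(t,b)/Z(t,b)<\kappa$.
\item Let \eqref{e:dl} hold, and let $\omega(h)\ge h^\alpha$ for some $\alpha<1/2$ and all small $h$. For every positive function $\psi$ tending to zero at infinity there is a positive $b\in C^\omega$ with
$$
\limsup_{t\to\infty}\frac{N-\nu(t,b)}{\psi(N)\,N\omega(1/N)^2\log^2N}=\infty,\qquad N=N(t,b).
$$
\end{enumerate}
\end{theorem}

The last theorem describes what remains true without \eqref{e:dl}.

\begin{theorem}\label{t:rough}
Formula \eqref{e:old} holds for every $b\in L^\infty(\bt)$, and $\nu(t,b)\le(\frac12+o(1))Z(t,b)$. If $b$ is continuous and $\|b\|_\infty=1$, then also, for large $t$,
\begin{equation}\label{e:low}
\nu(t,b)\ge cZ(t,b)\exp\big(-Ct\,\omega_b(e^{-t/2})\big).
\end{equation}
\end{theorem}

The idea of cutting the circle into arcs and exploiting symmetry is due to Pushnitski \cite{pu} and is also the basis of \cite{kknt}. In those papers the number of arcs is fixed. We let it grow with $t$ and show that each cut costs only $O(t^2)$ singular values. This uses dyadic low-rank approximation of a kernel, a device familiar from time-frequency localization; see, e.g., Kulikov--Dam Larsen \cite{kl}. On each arc we adapt the classical Riccati equation approach to the Bohr--Sommerfeld rule to a nonlocal operator with rough coefficients. A reflection symmetry cancels the error of first order in $\omega$, and this explains the square in \eqref{e:rem}. For related Weyl laws, see Laptev--Weth \cite{lw} on the logarithmic Laplacian and Mikkelsen \cite{mi} on differential operators with non-smooth coefficients.

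Section \ref{s1} contains the cutting estimate. Theorem \ref{t:main} is deduced in Section \ref{s2} from a result on almost radial symbols, which is proved in Section \ref{s3}. Theorem \ref{t:sharp} is proved in Section \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{t:rough} and applications, and the function $\mu$ is studied in the Appendix.

The letters $c,C$ denote positive constants which may vary. They depend only on $\g$, except in asymptotic statements about a fixed symbol. The indicator of a set $I$ is $\chi_I$.

\section{Some estimates on counting functions}\label{s1}

\subsection{Basic facts}
In the orthonormal basis $e_k=\sqrt k\,z^{k-1}$, $k\ge1$, we have
\begin{equation}\label{e:mat}
(T[b]e_k,e_j)=\hat b(j-k)\,\frac{2\sqrt{jk}}{j+k}\,\mu\Big(\frac{j+k}2\Big).
\end{equation}
A rotation of $b$ gives a unitarily equivalent operator, and the reflection $\theta\mapsto-\theta$ transposes the matrix. So neither changes the singular values. Also $\nu(t,ab)=\nu(t|a|^\gi,b)$ for a constant $a\neq0$, and likewise for $N$ and $Z$. We may therefore normalize $\|b\|_\infty=1$ when convenient.

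By Lemma \ref{l:app}, for large $|x|$ with $|\arg x|\le\pi/4$, and for $v\to\infty$,
\begin{equation}\label{e:mu}
\mu(x)^{-\gi}=\log(x/\kappa)+o(1),\qquad \Xi(v)\sim\Xi'(v)\sim\Xi''(v)\sim\kappa e^v .
\end{equation}
If $\|b\|_\infty=1$, the weight $\exp(t|b|^\gi)$ concentrates where $|b|$ is close to $1$. Hence
\begin{equation}\label{e:Z}
\partial_tZ/Z\to1,\qquad N\sim\kappa Z,\qquad \log N\sim t .
\end{equation}
Next, $T[b]^*T[b]\le T_{|\p|^2}\le\|b\|_\infty^2T_{\p_0^2}$, and $T_{\p_0^2}e_k=\mu_{2\g}(k)e_k$. Relation \eqref{e:mu} with $2\g$ in place of $\g$ gives
\begin{equation}\label{e:apriori}
\nu(t,b)\le C\exp(t\|b\|_\infty^\gi),\qquad \|T[b]\,T[1]^{-1}\|\le C\|b\|_\infty .
\end{equation}
Finally, we put $t_\pm:=t\pm e^{-t}$. By \eqref{e:mu},
\begin{equation}\label{e:shift}
|N(t_\pm,b)-N(t,b)|\le C\qquad\text{if }\|b\|_\infty\le1 .
\end{equation}

\subsection{Cutting the circle into many arcs}
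Let $I_1,\dots,I_M$, $M\ge2$, be a partition of $\bt$ into arcs, and let $S_j:=\{z\in\bd:\arg z\in I_j\}$. Denote by $d(z)$ the distance from $z$ to the set of endpoints of the arcs, so that $1-|z|\le d(z)\le2$. We compare $P_+$ with the positive contraction
$$
P':=\sum_{j=1}^M\chi_{S_j}P_+\chi_{S_j}.
$$

\begin{lemma}\label{l:ker}
The following holds with absolute constants.
\begin{enumerate}
\item If $\varrho=(d+\eta)^{-1/4}$, $\eta>0$, and $R\in\{P_+,P'\}$, then $\|\varrho R\varrho^{-1}\|\le C_1$.
\item For each integer $p\ge1$ there is an operator $F$ of rank at most $CMp^2$ such that $\|(P_+-P')d^{1/4}-F\|\le C2^{-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $(1-|z|)^{-1/4}|1-z\bar w|^{-7/4}$ defines a bounded operator on $L^2(\bd)$. This follows from Schur's test with the function $(1-|z|)^{-1/2}$ and the Forelli--Rudin estimates \cite[Chap.~1]{hkz}. The same is then true of the smaller kernel $|1-z\bar w|^{-2}$. Now (1) follows from
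$$
\frac{d(w)+\eta}{d(z)+\eta}\le1+\frac{|z-w|}{1-|z|}\le\frac{2|1-z\bar w|}{1-|z|}.
$$

The kernel of $P_+-P'$ equals $(1-z\bar w)^{-2}$ if $z,w$ lie in different sectors, and it vanishes otherwise. For such $z,w$ we have $|1-z\bar w|\ge c_1d(w)$. Indeed, this is clear if $\min(|z|,|w|)\le1/2$, and otherwise $|1-z\bar w|\ge c(1-|w|+\operatorname{dist}(\arg z,\arg w))$.

For $-1\le l<4p$, the set $\{w\in S_j:2^{-l-1}<d(w)\le2^{-l}\}$ lies within distance $2^{-l}$ of the endpoints of $I_j$. Split it into $O(1)$ pieces of diameter at most $c_12^{-l-3}$. Fix $w_0$ in a piece. For $w$ in this piece and $z\notin S_j$,
$$
\frac1{(1-z\bar w)^2}=\frac1{(1-z\bar w_0)^2}\sum_{k\ge0}(k+1)q^k,\qquad q=\frac{z(\bar w-\bar w_0)}{1-z\bar w_0},\quad |q|\le\frac14 .
$$
Each term is a kernel of rank one. To define $F$, keep the first $p$ terms on each piece, multiply by $d(w)^{1/4}$, and discard the region $d(w)\le2^{-4p}$. The kernel of the error is at most $C2^{-p}|1-z\bar w|^{-2}$ in modulus.
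\end{proof}

\begin{proposition}\label{p:cut}
Let $\|b\|_\infty\le1$, $t\ge t_0(\g)$ and $M\le e^{2t}$. Let $\nu_1,\nu_2$ be the functions $\nu(\cdot,b)$ and $\sum_j\nu(\cdot,b\chi_{I_j})$, taken in either order. Then
$$
\nu_2(t_-)-CMt^2\le\nu_1(t)\le\nu_2(t_+)+CMt^2 .
$$
\end{proposition}

\begin{proof}
It suffices to show that $\nu_1(t)\le\nu_2(t+e^{-2t})+CMt^2$ for $M\le e^{3t}$; the left inequality follows by applying this at $t_-$ with the order reversed. Put $s=t^{-\g}$ and $s'=(t+e^{-2t})^{-\g}$. In $L^2(\bd;\mathbb C^2)$ consider
$$
\Phi=\begin{bmatrix}0&\p\\ \bar\p&0\end{bmatrix},\qquad H_R=R^{1/2}\Phi R^{1/2},\quad R\in\{P_+,P'\}.
$$
The positive eigenvalues of $H_{P_+}$ are the nonzero singular values of $T[b]$. The operator $H_{P'}$ is a direct sum over the sectors. By the polar decomposition of $\chi_{S_j}P_+$, its $j$-th summand is unitarily equivalent, modulo kernels, to $P_+\chi_{S_j}\Phi P_+$. So $\nu_1(t)$ is the number of eigenvalues of $H_R$ above $s$, and $\nu_2(t+e^{-2t})$ is the number of eigenvalues of $H_{R'}$ above $s'$, where $\{R,R'\}=\{P_+,P'\}$.

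Let $v_i$ be orthonormal eigenvectors of $H_R$ with eigenvalues $\lambda_i>s$. By \eqref{e:apriori}, there are at most $Ce^{4t}$ of them. The vectors $u_i=\lambda_i^{-1}\Phi R^{1/2}v_i$ satisfy
$$
R^{1/2}u_i=v_i,\qquad \lambda_iu_i=\Phi Ru_i,\qquad \|u_i\|\le1/s .
$$
On the set where $\p_0>s/(2C_1)$ we have $1-|z|\ge e^{-Ct}$, and hence $\varrho\le e^{Ct}$. Using Lemma \ref{l:ker}(1) on the complement, we get
$$
s\|\varrho u_i\|\le\|\p_0\varrho Ru_i\|\le\tfrac s2\|\varrho u_i\|+e^{Ct}\|u_i\| .
$$
Letting $\eta\to0$ gives $\|d^{-1/4}u_i\|\le e^{Ct}$. Thus every $u=\sum\alpha_iu_i$ with $\sum|\alpha_i|^2=1$ satisfies
$$
(Ru,u)=1,\qquad(\Phi Ru,Ru)>s,\qquad\|u\|+\|d^{-1/4}u\|\le e^{C_2t}.
$$
Take $F$ from Lemma \ref{l:ker}(2) with $p=\lceil C_3t\rceil$, and impose the condition $Fd^{-1/4}u=0$. It has codimension at most $CMt^2$, and it implies $\|(R-R')u\|\le C2^{-p}e^{C_2t}$. If $C_3$ and $t$ are large, we obtain
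$$
(\Phi R'u,R'u)>s-e^{-3t}>s'(1+e^{-3t})\ge s'(R'u,u).
$$
The vectors $R'^{1/2}u$ therefore span a subspace of dimension at least $\nu_1(t)-CMt^2$ on which $H_{R'}>s'$. The minimax principle completes the proof.
\end{proof}

\begin{corollary}\label{c:refl}
Let $\|b\|_\infty\le1$ and $t\ge t_0$. Let $I$ be an arc such that $1/m(I)$ is an even integer not exceeding $e^{2t}$. Extend $b|_I$ to a function $\tilde b$ on $\bt$ by successive reflections in the endpoints. Then
\begin{gather}
m(I)\nu(t_-,\tilde b)-Ct^2\le\nu(t,b\chi_I)\le m(I)\nu(t_+,\tilde b)+Ct^2,\label{e:refl}\\
N(t,b\chi_I)=m(I)N(t_\pm,\tilde b)+O(1),\label{e:reflN}\\
\nu(t,b\chi_I)+N(t,b\chi_I)\le Cm(I)\exp(t\|b\chi_I\|_\infty^\gi)+Ct^2 .\label{e:crude}
\end{gather}
\end{corollary}

\begin{proof}
Apply Proposition \ref{p:cut} to $\tilde b$ and the $1/m(I)$ reflected copies of $I$. All the pieces have the same singular values, which gives \eqref{e:refl}. The other relations follow from \eqref{e:shift}, \eqref{e:apriori} and \eqref{e:mu}.
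\end{proof}

\section{Proof of the main theorem}\label{s2}

\subsection{Almost radial symbols and short arcs}
For a short arc $I$, the function $\tilde b$ is almost constant, and it is even after a rotation. The next theorem treats such functions. Its proof is postponed to Section \ref{s3}.

\begin{theorem}\label{t:core}
There are $\ep_0,X_0>0$, depending only on $\g$, with the following property. Let $X=\Xi(t)\ge X_0$ and $b=1+\beta$, where $\beta\in C(\bt)$ is even and $\|\beta\|_\infty\log X\le\ep_0$. Then
$$
|\nu(t,b)-N(t,b)|\le C\big(1+X\omega_\beta(1/X)^2\log^2X\big).
$$
\end{theorem}

For a modulus $\omega$, put $\Psi(x):=x\,\omega(1/x)^2$, extended to $x=0$ by continuity. Since $\omega^2$ is concave, so is $\Psi$. Being nonnegative on $[0,\infty)$, it is also nondecreasing.

\begin{lemma}\label{l:arc}
There are $\ep_1,v_0>0$, depending only on $\g$, with the following property. In the setting of Corollary \ref{c:refl}, let $|b(\theta)-b(\theta')|\le\omega(|\theta-\theta'|)$ on $I$. Suppose that $a:=\|b\chi_I\|_\infty$ satisfies $ta^\gi\ge v_0$ and $t\,\omega(2\pi m(I))\le\ep_1a$. Then
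$$
|\nu(t,b\chi_I)-N(t,b\chi_I)|\le Ct^2+Ct^2a^{-2}\int_I\Psi\big(\Xi(t|b|^\gi)\big)\,dm .
$$
\end{lemma}

\begin{proof}
We may assume that $0$ is an endpoint of $I$. Then $\tilde b=\tilde b(0)(1+\beta)$ with an even $\beta$. For small $\ep_1$ we have $\omega_\beta\le2\omega/a$ and $\|\beta\|_\infty\le2\ep_1/t$. Let $X=\Xi(t_\pm|\tilde b(0)|^\gi)$. If $v_0$ is large, \eqref{e:mu} shows that $X_0\le X\le e^t$ and that $\Xi(t|b|^\gi)\asymp X$ on $I$. Theorem \ref{t:core} and homogeneity give
$$
|\nu(t_\pm,\tilde b)-N(t_\pm,\tilde b)|\le C(1+t^2a^{-2}\Psi(X)).
$$
Since $\Psi(X)\le C\Psi(\Xi(t|b|^\gi))$ on $I$, the claim follows from \eqref{e:refl} and \eqref{e:reflN}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $\|b\|_\infty=1$. After multiplying $\omega$ by a constant, we have $|b(\theta)-b(\theta')|\le\omega(|\theta-\theta'|)$ on each arc avoiding a certain finite set $\Sigma$. Suppose that $a_0\in(0,1)$ and a power of two $M\in[2,e^t]$ satisfy
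\begin{equation}\label{e:par}
ta_0^\gi\ge2v_0,\qquad 2t\,\omega(2\pi/M)\le\ep_1a_0 .
\end{equation}
Divide $\bt$ into $M$ equal arcs. Repeatedly bisect each arc whose closure meets $\Sigma$, until its measure is at most $e^{-t}$. This produces $M+O(t)$ arcs.

We estimate each arc at the parameters $t_\pm$. If its closure meets $\Sigma$, or if $|b|\le a_0$ on it, we use \eqref{e:crude}. On the other arcs we use Lemma \ref{l:arc}. By Jensen's inequality, the integrals in that lemma add up to at most $\Psi(N(t_\pm,b))\le C\Psi(N)$. Proposition \ref{p:cut} and \eqref{e:shift} now yield
\begin{equation}\label{e:master}
|\nu(t,b)-N|\le C\Big(t^2a_0^{-2}\Psi(N)+\exp(ta_0^\gi)+(M+t)t^2\Big).
\end{equation}

To prove (1), let $0<\ep<1$ and take $a_0=(\ep/2)^\g$, $M\asymp e^{\ep t/2}$. By \eqref{e:dl}, conditions \eqref{e:par} hold for large $t$. As $\log N\sim t$, estimate \eqref{e:master} gives \eqref{e:rem}.

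To prove (2), note that $\Psi$ is constant for $\omega(h)=Ch^{1/2}$. Take $a_0=(2v_0/t)^\g$ and $M\asymp t^{2+2\g}$ large enough for \eqref{e:par}. The right side of \eqref{e:master} is then $O(t^{4+2\g})$.

Finally, let $b$ be piecewise Dini--Lipschitz, and let $\omega_0$ be the maximum of its moduli of continuity on the pieces. For each $\eta>0$,
$$
\omega_0(h)^2+h\le\eta\log^{-2}\big(e^3/\min(h,1)\big)+C_\eta h,
$$
and the right side is concave. Hence the least concave majorant of the left side is the square of a modulus satisfying \eqref{e:dl}. Part (1) gives $\nu\sim N$, and \eqref{e:weyl} follows from \eqref{e:Z}. \hfill$\Box$

\section{Proof of the counting formula for almost radial symbols}\label{s3}

We prove Theorem \ref{t:core} in four steps. Let $\ep\in(0,1)$ be a sufficiently small number depending on $\g$, and set $\ep_0=\ep^2/2$. The constants in this section do not depend on $\ep$, $X$ or $\beta$. The case of a constant $\beta$ is trivial, so we may put
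$$
L:=\log X,\qquad\delta:=L\,\omega_\beta(1/X)/\ep\in(0,\ep].
$$
We have to show that $\nu(t,b)=N(t,b)+O(1+X\delta^2)$.

Identify $e_k$ with $e^{ik\theta}$, and thus $L^2_a(\bd)$ with the subspace $\ch\subset L^2(\bt)$ of positive frequencies. Write
$$
D:=-\frac iX\frac d{d\theta},\qquad \tau_q:=e^{iqD},\qquad\qq:=1+|q|,
$$
so that $\tau_qf(\theta)=f(\theta+q/X)$. For a self-adjoint operator $A$ in $\ch$, the number of its negative eigenvalues is denoted by $\nneg(A)$.

\subsection{STEP 1. Reduction to a first order operator}
Let $B:=T[\beta]T[1]^{-1}$, so that $T[b]=(1+B)\mu(XD)$. Since $t^{-\g}=\mu(X)$, the substitution $g=\mu(XD)f$ in the form $\mu(X)^2\|f\|^2-\|T[b]f\|^2$ gives
$$
\nu(t,b)=\nneg(h(D)-V),
$$
where
$$
h(x):=L\Big(\frac{\mu(X)^2}{\mu(Xx)^2}-1\Big),\qquad V:=L(B+B^*+B^*B).
$$
The function $h$ increases and $h(1)=0$. By \eqref{e:mu} and Cauchy's estimates, as $X\to\infty$,
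\begin{equation}\label{e:h}
h(x)\to2\g\log x,\qquad\mu(Xx)/\mu(X)\to1,
\end{equation}
locally uniformly on $(0,\infty)$ with all derivatives. In particular, $|h|\ge\g$ outside $(1/2,2)$ if $X_0$ is large.

By \eqref{e:mat}, $\tau_qB\tau_{-q}=T[\tau_q\beta]T[1]^{-1}$. So \eqref{e:apriori} gives $L\|B\|\le C\ep$ and $L\|[\tau_q,B]\|\le C\delta\qq$. By Fourier inversion,
\begin{equation}\label{e:comm}
L\|[\eta(D),B]\|+\|[\eta(D),V]\|\le C\delta,
\end{equation}
uniformly for $\eta$ in a bounded subset of $C_c^\infty(0,\infty)$.

Fix $\eta_0,\eta_1,\eta_2\in C_c^\infty(0,\infty)$ with values in $[0,1]$, such that $\eta_0=1$ on $[1/2,2]$ and $\eta_{i+1}=1$ on $\operatorname{supp}\eta_i$. We use the same letter for a function of $x$ and for the corresponding function of $D$. The operator $R:=V-\eta_1V\eta_1$ satisfies
$$
\|R\|\le C\ep,\qquad\|R\eta_0\|=\|(1-\eta_1)[V,\eta_0]\|\le C\delta,\qquad\eta_0R\eta_0=0 .
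$$
Writing $f=(1-\eta_0)f+\eta_0\eta_1f$, we get
\begin{align*}
|(Rf,f)|&\le C\ep\|(1-\eta_0)f\|^2+C\delta\|(1-\eta_0)f\|\,\|\eta_1f\|\\
&\le\tfrac\g2\|(1-\eta_0)f\|^2+C\delta^2\|\eta_1f\|^2 .
\end{align*}
Thus $h-V$ lies between the two operators
$$
h_\pm-\eta_1V\eta_1\pm C\delta^2\eta_1^2,\qquad h_\pm:=h\pm\tfrac\g2(1-\eta_0)^2 .
$$
The functions $h_\pm$ have the sign of $x-1$. Multiply these operators on both sides by $\Lambda_\pm(D)$, where $\Lambda_\pm:=((x-1)/h_\pm)^{1/2}>0$. This preserves $\nneg$, because each of them is the direct sum of a finite matrix and a positive diagonal operator. The result is
$$
D-1-\rho_\pm V\rho_\pm\pm C\delta^2\rho_\pm^2,\qquad\rho_\pm:=\Lambda_\pm\eta_1 .
$$
By \eqref{e:h}, the functions $\rho_\pm$ stay in a bounded subset of $C_c^\infty(0,\infty)$. By \eqref{e:comm}, $L\|\rho_\pm B^*(1-\eta_2^2)B\rho_\pm\|\le C\delta^2$. We conclude that
\begin{equation}\label{e:sand}
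\nneg(D-1-W_++C_4\delta^2)\le\nu(t,b)\le\nneg(D-1-W_--C_4\delta^2),
\end{equation}
where $W_\pm:=L\rho_\pm(B+B^*+B^*\eta_2^2B)\rho_\pm$.

From now on we fix a sign and omit it. We extend $\rho$ by zero to $\br$, and the finite rank operator $W$ by zero to $L^2(\bt)$. Note that
\begin{equation}\label{e:rho}
h(x)\rho(x)^2=x-1,\qquad 1/2\le x\le2 .
\end{equation}

\subsection{STEP 2. An auxiliary norm and the kernel of $W$}
Let $\ce$ be the set of even $Y\in C(\bt)$ with $\|Y\|_\infty\le1$ and $\omega_Y(1/X)\le\delta$. Then
$$
L\beta\in\ep\,\ce,\qquad w:=L(|b|^2-1)\in4\ep\,\ce .
$$
The following norm on $C(\bt)$ singles out functions of size $\delta$ whose averages have size $\delta^2$:
$$
\|f\|_*:=\delta^{-1}\|f\|_\infty+\delta^{-2}\sup_{Y\in\ce}\Big|\int fY\,dm\Big| .
$$

\begin{lemma}\label{l:norm}
For $f,g\in C(\bt)$, $Y\in\ce$ and $q\in\br$,
\begin{gather*}
\|f\|_*\le2\delta^{-2}\|f\|_\infty,\qquad\|fg\|_*\le2\|f\|_*\|g\|_*,\qquad\|Yf\|_*\le2\|f\|_*,\\
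\|\tau_qf\|_*\le2\qq\|f\|_*,\qquad\|\tau_qY-Y\|_*\le2\qq^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The first inequality is clear and implies the second. Let $Y'\in\ce$. The third holds because $YY'/2\in\ce$. For the fourth, use $\|\tau_qY'-Y'\|_\infty\le\delta\qq$ and
$$
\int(\tau_qf)Y'\,dm=\int fY'\,dm+\int f(\tau_{-q}Y'-Y')\,dm .
$$
Finally, $\int(\tau_qY)Y'\,dm=\int Y(\tau_qY')\,dm$, since $Y$ and $Y'$ are even. Therefore
$$
\int(\tau_qY-Y)Y'\,dm=-\frac12\int(\tau_qY-Y)(\tau_qY'-Y')\,dm,
$$
which gives the fifth.
\end{proof}

Define the Schwartz function $\Theta$ by $\rho(x)^2=\int\Theta(q)e^{iqx}dq$.

\begin{lemma}\label{l:K}
We have $W=\int_\br K_q\tau_q\,dq$, where the functions $K_q\in C(\bt)$ satisfy $K_{-q}=\tau_{-q}\overline{K_q}$ and
\begin{equation}\label{e:K}
\|K_q\|_\infty+\|K_q-\Theta(q)w\|_*\le C(j)\,\ep\,\qq^{-j},\qquad j=1,2,\dots
\end{equation}
\end{lemma}

\begin{proof}
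Let $\eta\in\{\rho,\eta_2\}$. By \eqref{e:mat}, the matrix of $\eta B\rho$ is $\hat\beta(j-k)a(j/X,k/X)$, where
$$
a(x,y)=\eta(x)\rho(y)\frac{2\sqrt{xy}}{x+y}\,\frac{\mu(X(x+y)/2)}{\mu(Xy)},\qquad a(x,x)=\eta(x)\rho(x).
$$
By \eqref{e:h}, $a(x,y)=\iint\hat a(p,p')e^{ipx+ip'y}dp\,dp'$ with $\hat a$ in a bounded subset of the Schwartz class. Hence
$$
\eta B\rho=\int A_q\tau_q\,dq,\qquad A_q:=\int\hat a(p,q-p)\,(\tau_p\beta)\,dp .
$$
Write $A_q$ for the choice $\eta=\rho$ and $A'_q$ for $\eta=\eta_2$. Then $W$ has the stated form with
$$
K_q=L\Big(A_q+\tau_q\overline{A_{-q}}+\int\tau_{-p}\big(\overline{A'_p}A'_{p+q}\big)\,dp\Big),
$$
and the symmetry of $K_q$ follows from this formula.

Thus $K_q$ is an integral of the functions $L\tau_p\beta$, $L\tau_p\bar\beta$ and $L(\tau_p\bar\beta)(\tau_{p'}\beta)$ against weights which decay rapidly in all variables, including $q$. Replace these functions by $L\beta$, $L\bar\beta$ and $L|\beta|^2$. By Lemma \ref{l:norm}, this changes them by at most $C\ep\langle p\rangle^2\langle p'\rangle^2$ in the norm $\|\cdot\|_*$. After the replacement, $K_q(\theta)$ becomes the kernel given by the same formulas for the constant $\beta(\theta)$. Since $a(x,x)=\eta\rho$ and $\eta_2\rho=\rho$, that kernel is $L(\beta+\bar\beta+|\beta|^2)(\theta)\Theta(q)=w(\theta)\Theta(q)$. This proves \eqref{e:K}.
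\end{proof}

Put $W^\circ:=\int_{|q|\le1/\delta}K_q\tau_q\,dq$. This operator is self-adjoint, and it is compact because it has a bounded integral kernel. Moreover, $\|W-W^\circ\|\le C\delta^2$.

\subsection{STEP 3. A Riccati equation and an exact quantization rule}
Let $\lambda\in\br$ and $0\le\sigma\le1$. Since $\|w\|_\infty\le4\ep$, the equation
\begin{equation}\label{e:x}
x=1+\lambda+\sigma w(\theta)\rho(x)^2
\end{equation}
has a unique real solution $x=x_{\lambda,\sigma}(\theta)$. It satisfies $|x(\theta)-x(\theta')|\le C|w(\theta)-w(\theta')|$. For small $\ep$ we therefore have
$$
x-1-\lambda\in\ce,\qquad e^{iqx}\in\qq\,\ce,\qquad\tfrac12\le\partial_\lambda x\le2 .
$$

\begin{proposition}\label{p:ric}
There is a function $\zeta=\zeta_{\lambda,\sigma}\in C(\bt)$, depending continuously on $(\lambda,\sigma)$, such that $\zeta_{\lambda,0}=1+\lambda$ and
\begin{equation}\label{e:mean}
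\Big|\int(\zeta-x)\,dm\Big|\le\delta^2 .
\end{equation}
If $\lambda$ is an eigenvalue of $D-1-\sigma W^\circ$ in $L^2(\bt)$, then $X\int\zeta\,dm\in\bz$.
\end{proposition}

\begin{proof}
We solve the equation
\begin{equation}\label{e:ric}
\zeta=1+\lambda+\sigma\int_{|q|\le1/\delta}K_qE_q\,dq,\qquad E_q:=\exp\Big(i\int_0^q\tau_v\zeta\,dv\Big).
\end{equation}
Put $\zeta=x+f$ and $g_q:=\int_0^q(\tau_vx-x+\tau_vf)\,dv$, so that $E_q=e^{iqx}e^{ig_q}$. By \eqref{e:x}, the equation becomes $f=\mathcal F(f)$, where
$$
\mathcal F(f):=\sigma\int_{|q|\le1/\delta}e^{iqx}\big(K_qe^{ig_q}-\Theta(q)w\big)dq-\sigma w\int_{|q|>1/\delta}\Theta(q)e^{iqx}dq .
$$
Let $\|f\|_*\le1$ and $|q|\le1/\delta$. Then $|\operatorname{Im}g_q|\le|q|\,\|f\|_\infty\le1$, and so $|e^{ig_q}-1-ig_q|\le C|g_q|^2$. Lemma \ref{l:norm} gives $\|g_q\|_*\le C\qq^3$, and then $\|e^{ig_q}-1\|_*\le C\qq^6$. Write
$$
K_qe^{ig_q}-\Theta w=(K_q-\Theta w)+(K_q-\Theta w)(e^{ig_q}-1)+\Theta w\,(e^{ig_q}-1).
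$$
By \eqref{e:K} and Lemma \ref{l:norm}, the first integrand in $\mathcal F(f)$ has norm $\|\cdot\|_*$ at most $C\ep\qq^{-2}$. The second term of $\mathcal F(f)$ is uniformly bounded by $C\ep\delta^2$. Thus $\|\mathcal F(f)\|_*\le C\ep\le1$. Also, \eqref{e:K} gives
$$
\|\mathcal F(f)-\mathcal F(f')\|_\infty\le C\ep\|f-f'\|_\infty\qquad\text{if }\|f\|_*,\|f'\|_*\le1 .
$$
So $\mathcal F$ is a contraction of the closed subset $\{\|f\|_*\le1\}$ of $C(\bt)$, uniformly in $(\lambda,\sigma)$. Its fixed point depends continuously on these parameters. It satisfies \eqref{e:mean} because $1\in\ce$.

Let $u\in H^1(\bt)$. Differentiating $E_q^{-1}\tau_qu$ in $q$, we find
$$
\tau_qu=E_qu+i\int_0^qE_qE_v^{-1}\,\tau_v\big((D-\zeta)u\big)\,dv .
$$
Here $|E_qE_v^{-1}|\le e$ if $|q|\le1/\delta$. Multiply by $\sigma K_q$ and integrate over $|q|\le1/\delta$. By \eqref{e:ric} and \eqref{e:K}, we obtain the factorization
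$$
D-1-\sigma W^\circ-\lambda=(1-G)(D-\zeta),\qquad\|G\|\le C\ep<1 .
$$
An eigenfunction is therefore a nonzero periodic solution of $u'=iX\zeta u$. Such a solution exists only if $X\int\zeta\,dm\in\bz$.
\end{proof}

\subsection{STEP 4. Counting the eigenvalues}
We use Rellich's theorem \cite[Thm.~VII.3.9]{ka}. If $A$ is self-adjoint with compact resolvent and $Q$ is bounded and self-adjoint, then $A-\sigma Q$, $0\le\sigma\le1$, has an orthonormal basis of eigenvectors $u_k(\sigma)$ which, together with the eigenvalues $\lambda_k(\sigma)$, are analytic in $\sigma$. Differentiation gives
\begin{equation}\label{e:hf}
\lambda_k'(\sigma)=-(Qu_k(\sigma),u_k(\sigma)).
\end{equation}

Apply this to $D-1-\sigma W^\circ$ in $L^2(\bt)$, with $\lambda_k(0)=k/X-1$, $k\in\bz$. By Proposition \ref{p:ric}, $X\int\zeta_{\lambda_k(\sigma),\sigma}\,dm$ is a continuous integer-valued function of $\sigma$. It equals $k$ at $\sigma=0$, and hence also at $\sigma=1$.

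Now continue the eigenvalues along the segment from $W^\circ$ to $W$. They move by at most $C\delta^2$. Put $J(\lambda):=\int x_{\lambda,1}\,dm$, so that $1/2\le J'\le2$. By \eqref{e:mean}, we obtain an enumeration $\{\lambda_k\}_{k\in\bz}$ of the eigenvalues of $D-1-W$ with
\begin{equation}\label{e:bs}
|XJ(\lambda_k)-k|\le CX\delta^2 .
\end{equation}

It remains to discard the eigenvalues $j/X-1$, $j\le0$, which come from $\ch^\perp$. On both segments $Q$ is compact. So \eqref{e:hf} and dominated convergence give $\lambda_k-(k/X-1)\to0$ as $k\to-\infty$. Far to the left, the spectrum of $D-1-W$ consists only of the points $j/X-1$. Hence $\lambda_k=k/X-1$ for $k\le-k_0$, if $k_0$ is large. The numbers $\lambda_k$ with $k>-k_0$ then list the spectrum in $\ch$ together with $k_0$ further eigenvalues, all at most $-1$. For $|\lambda|<1$, relation \eqref{e:bs} yields
$$
\nneg(D-1-W-\lambda)=\#\{k>-k_0:\lambda_k<\lambda\}-k_0=XJ(\lambda)+O(1+X\delta^2).
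$$
As $C_4\delta^2\le C_4\ep^2<1$, we may apply this to both sides of \eqref{e:sand}. Each of them equals $XJ(0)+O(1+X\delta^2)$.

Finally, the root of $h(x)=w(\theta)$ lies in $[1/2,2]$. By \eqref{e:rho} it solves \eqref{e:x} with $\lambda=0$, $\sigma=1$, so it equals $x_{0,1}(\theta)$ for either choice of sign. The equation $h(x)=w$ means $|b|\mu(Xx)=t^{-\g}$, that is, $Xx=\Xi(t|b|^\gi)$. Thus $XJ(0)=N(t,b)$, and Theorem \ref{t:core} is proved. \hfill$\Box$

\section{Sharpness of the main theorem}\label{s4}

\subsection{One fast oscillation}
Fix a real even Lipschitz function $\phi$ on $\bt$ such that
$$
|\phi|\le1,\qquad\phi(0)=0,\qquad\int\phi\,dm=0,\qquad\{\phi=1\}=[3\pi/4,5\pi/4].
$$

\begin{lemma}\label{l:osc}
There are $R,K_0>1$, depending only on $\g$, with the following property. Let $K\ge K_0$ be an integer, $0<a\le1/\log K$, and $g(\theta)=1+a\phi(K\theta)$. If $X=\Xi(t)\in[K/(2R),K/R]$, then $N(t,g)\asymp X$ and
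$$
\nu(t,g)\le N(t,g)-cX(a\log K)^2 .
$$
\end{lemma}

\begin{proof}
Let $G(u):=\Xi(t(1+u)^\gi)$ for $|u|\le1/\log K$. If $K$ is large in terms of $R$, then \eqref{e:mu} gives
$$
G\asymp X,\qquad G'\asymp X\log K,\qquad G''\asymp X\log^2K,
$$
with constants independent of $R$. So $N(t,g)=\int G(a\phi)\,dm\asymp X$. Since $\phi$ has mean zero,
$$
N(t,g)\ge X+c_2X(a\log K)^2 .
$$

On the other hand, $0\le T[g]=T[1]^{1/2}(1+aQ)T[1]^{1/2}$ for a self-adjoint contraction $Q$. Let $\Pi$ be the projection onto the span of $e_1,\dots,e_K$. By \eqref{e:mat}, $\Pi Q\Pi=0$. For $A\ge1$ and $\eta=A/\log K\ge a$, it follows that
$$
aQ\le(a^2/\eta)\Pi+2\eta(1-\Pi).
$$
Choose $R$ with $\g\log R>2A$. By \eqref{e:mu}, $(1+2\eta)\mu(K)\le\mu(X)=t^{-\g}$ for large $K$. Therefore
$$
\nu(t,g)\le\#\{k:(1+a^2/\eta)\mu(k)>t^{-\g}\}\le G(a^2/\eta)\le X+\frac{C_5}AX(a\log K)^2 .
$$
It remains to take $A\ge2C_5/c_2$.
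\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}
Put $a(K):=\min(\omega(1/K),1/\log K)$. In case (1), the monotonicity of $\omega$ provides an infinite set of powers of two on which $a(K)\log K$ is bounded away from zero. In case (2) we take all large powers of two, and then $a(K)=\omega(1/K)$. In both cases $a(K)\ge K^{-\alpha}$ for large $K$ in our set, with some $\alpha<1/2$.

We choose $K_1<K_2<\dots$ from this set inductively and write $a_j=a(K_j)$. We require that $a_1\le1/8$, $a_{j+1}\le a_j/2$ and $a_{j+1}K_{j+1}\ge2a_jK_j$. Starting with $b_0=1$, put
$$
p_j:=\max b_{j-1},\qquad E_j:=\{b_{j-1}=p_j\},\qquad b_j:=b_{j-1}+p_ja_j\phi(K_j\theta)\chi_{E_j}.
$$
Suppose that $b_{j-1}$ is Lipschitz and that $E_j$ is a union of closed dyadic arcs of measure $1/M_j\le1/2$. For $K_j\ge M_j$, the function $\phi(K_j\theta)$ vanishes at their endpoints. So $b_j$ is Lipschitz, and $E_{j+1}=E_j\cap\{\phi(K_j\theta)=1\}$ is again a finite union of closed dyadic arcs.

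We have $p_j\le2$, and the $b_j$ converge uniformly to a function $b\ge1/2$. Since $\omega$ is concave, $a_j\min(1,K_jh)\le\omega(h)$. The growth conditions then give
$$
\omega_b(h)\le C\sum_ja_j\min(1,K_jh)\le C\omega(h),
$$
that is, $b\in C^\omega$.

Define $t_j$ by $\Xi(t_jp_j^\gi)=X_j:=2K_j/(3R)$. Apply Proposition \ref{p:cut} to $b_j/p_{j+1}$ and the $M_j$ dyadic arcs, at the parameter $t_jp_{j+1}^\gi=\log K_j+O(1)$. The shifts of the parameter change $X_j$ by $O(1)$. For an arc in $E_j$, the reflected extension of $b_j$ is $p_j(1+a_j\phi(K_j\theta))$, so Corollary \ref{c:refl} and Lemma \ref{l:osc} apply. On the other arcs $b_j=b_{j-1}$, and Theorem \ref{t:main}(2) applies. Summing, we get
$$
\nu(t_j,b_j)\le N(t_j,b_j)-c\,m(E_j)X_j(a_j\log K_j)^2+C(b_{j-1},M_j)\log^{4+2\g}K_j .
$$
The last term is negligible as $K_j\to\infty$, because $X_ja_j^2\ge cK_j^{1-2\alpha}$. By dominated convergence, $\bt\setminus E_j$ contributes $o(X_j)$ to $N(t_j,b_j)$. So, for large $K_j$,
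\begin{equation}\label{e:def}
N(t_j,b_j)\asymp m(E_j)K_j,\qquad\frac{\nu(t_j,b_j)}{N(t_j,b_j)}\le1-c(a_j\log K_j)^2,
\end{equation}
with constants independent of $j$.

Define $t_j'$ by $(t_j')^{-\g}=t_j^{-\g}+\|b-b_j\|_\infty$. Then $\nu(t_j',b)\le\nu(t_j,b_j)$. The function $N$ is continuous in both arguments, and $\|b-b_j\|_\infty\le4a_{j+1}$. Hence, if $K_{j+1}$ is large enough, \eqref{e:def} also holds for the pair $(t_j',b)$, with other constants independent of $j$. As $N\sim\kappa Z$, this proves (1).

In case (2), let $N_j=N(t_j',b)$. The concavity of $\omega^2$ gives $a_j^2\ge c\,m(E_j)\omega(1/N_j)^2$. Thus
$$
N_j-\nu(t_j',b)\ge c\,m(E_j)N_j\omega(1/N_j)^2\log^2N_j .
$$
The set $E_j$ is fixed before $K_j$ is chosen, so we can also ensure that $\psi(N_j)\le m(E_j)/j$. This proves (2). \hfill$\Box$

\section{Applications and concluding remarks}\label{s5}

\subsection{Rough symbols: proof of Theorem \ref{t:rough}}
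We may assume that $\|b\|_\infty=1$. Integration along the radii gives
\begin{equation}\label{e:area}
\mathcal A\{|\p|>t^{-\g}\}=Z(t,b)/(2e)+O(1).
\end{equation}
The upper bound follows Berezin's argument \cite{be}; compare \cite{ee,lw}. Let $F(u)=(u-(t+1)^{-2\g})_+$, and let $f_k$ be orthonormal eigenfunctions of $T_{|\p|^2}\ge T[b]^*T[b]$. Apply Jensen's inequality to each measure $|f_k|^2dA$, and use $\sum|f_k(z)|^2\le(1-|z|^2)^{-2}$. This gives
$$
F(t^{-2\g})\,\nu(t,b)\le\int_\bd F(|\p|^2)\,d\mathcal A=\int_1^{t+1}2\g v^{-2\g-1}\mathcal A\{|\p|>v^{-\g}\}\,dv .
$$
By \eqref{e:Z} and \eqref{e:area}, the right side is asymptotic to $\g t^{-2\g-1}Z(t,b)$. Since $F(t^{-2\g})\sim2\g t^{-2\g-1}$, we get $\nu\le(\frac12+o(1))Z$. In particular, $s_n:=s_n(T[b])\le(1+o(1))(\log n)^{-\g}$.

Now fix $l$ and split the basis into consecutive groups of $l$ vectors. By \eqref{e:mat}, the $j$-th diagonal block of $T[b]$ is $(\log j)^{-\g}(B_l+o(1))$, where $B_l=[\hat b(i-k)]_{i,k=1}^l$. Ky Fan's inequality \cite[Chap.~2]{gk} says that $\sum_{j\le n}|(Tf_j,g_j)|\le\sum_{j\le n}s_j(T)$ for orthonormal systems $\{f_j\}$, $\{g_j\}$. Taking one pair of vectors from each block, we get
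$$
\sum_{j\le n}s_j\ge(\|B_l\|-o(1))\,n(\log n)^{-\g}.
$$
As $l\to\infty$, $\|B_l\|\to\|b\|_\infty=1$. Together with the upper bound, this gives $\sum_{j\le n}s_j\sim n(\log n)^{-\g}$. Hence $ns_n\ge\sum_{n<j\le2n}s_j\sim n(\log n)^{-\g}$, and \eqref{e:old} follows.

Finally, let $b$ be continuous and nonconstant, and put $a=\omega_b(e^{-t/2})$. Divide $\bt$ into an even number $M\asymp e^{t/2}$ of equal arcs of length at most $e^{-t/2}$. On each arc, replace $b$ by one of its values of largest modulus on the closure, and call the result $g$. Then $|g|\ge|b|$ and $\|g-b\|_\infty\le a$. Let $t'=t(1+2^\g a)^{-\gi}=t-O(at)$. By \eqref{e:apriori},
$$
\nu(t',g)\le\nu(t,b)+n(2^\g at^{-\g},T[g-b])\le\nu(t,b)+Ce^{t/2}.
$$
For a constant function, $|\nu-N|\le1$. So Proposition \ref{p:cut} and Corollary \ref{c:refl} give $\nu(t',g)\ge N(t',g)-CMt^2$. Moreover, $N(t',g)\ge cZ(t',b)\ge ce^{-Cat}Z(t,b)=e^{t-o(t)}$, which dominates both error terms. This proves \eqref{e:low}. \hfill$\Box$

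\subsection{Further terms for the singular values}
Formula \eqref{e:old} sees only the maximum of $|b|$. The next two terms record how this maximum is attained.

\begin{corollary}
Let $b$ be piecewise Dini--Lipschitz with $\|b\|_\infty=1$. Suppose that $m\{|b|^\gi>1-h\}\sim Ah^p$ as $h\to0+$, where $A>0$ and $p\ge0$. Then
$$
s_n(T[b])^{-\gi}=\log n+p\log\log n+1+\g_E+\log\frac2{A\,\Gamma(1+p)}+o(1).
$$
\end{corollary}

\begin{proof}
We have $Z(t,b)=te^t\int_0^\infty e^{-th}m\{|b|^\gi>1-h\}\,dh\sim A\,\Gamma(1+p)t^{-p}e^t$. It remains to invert \eqref{e:weyl}.
\end{proof}

For instance, $p=0$ for step functions, and $p=1/2$ if $|b|$ is smooth with nondegenerate maxima.

\subsection{An application to banded matrices}

\begin{corollary}
Let $\mathcal D=[d_{j,k}]_{j,k\ge1}$ satisfy $d_{j,k}=0$ for $|j-k|>l$ and
$$
d_{k+j,k}=b_j(\log k)^{-\g}+o\big((\log k)^{-\g-1}\big),\qquad k\to\infty,\quad|j|\le l .
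$$
If $b(\theta):=\sum_{|j|\le l}b_je^{ij\theta}$ is not identically zero, then
$$
n(s,\mathcal D)\sim\int_\bt\exp\big((|b|/s)^\gi\big)\,dm,\qquad s\to0+ .
$$
\end{corollary}

\begin{proof}
Let $\|b\|_\infty=1$, $s=t^{-\g}$, $c_0=-\log\kappa$ and $T'=(1+\g c_0/t)T[b]$. Fix $\ep\in(0,1/2)$. Perturbations of bounded rank split $\mathcal D$ and $T'$ into three diagonal blocks, at the indices $e^{(1\pm\ep)t}$. We use \eqref{e:mat} and \eqref{e:mu} to compare them for large $t$.

The first blocks have size at most $e^{(1-\ep)t}=o(Z(t,b))$. The middle blocks differ by at most $C\ep s/t$ in norm. Each of the last blocks is, up to $o(s)$ in norm, the Toeplitz matrix of $b$ times the diagonal matrix with entries $(\log k)^{-\g}$. So its norm is at most $(1+\ep/2)^{-\g}s$.

Consequently, up to $o(Z(t,b))$, the number $n(s,\mathcal D)$ lies between the two numbers $\nu(t+c_0\pm C\ep,b)$. By \eqref{e:weyl} and \eqref{e:Z}, these are asymptotic to $e^{\pm C\ep}Z(t,b)$. Let $\ep\to0$.
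\end{proof}

One point is left open. We do not claim that the exponent $4+2\g$ in Theorem \ref{t:main}(2) is optimal, and we have not determined the exact order of the remainder for symbols of class $C^{1/2}$ or smoother.

\section{Appendix A: The eigenvalues of the radial operator}

The next lemma adds a second term to the asymptotics of $\mu$ used in \cite{kknt}.

\begin{lemma}\label{l:app}
The function $\mu$ is analytic for $\operatorname{Re}x>0$ and decreases strictly from $1$ to $0$ on $(0,\infty)$. Moreover, relations \eqref{e:mu} hold, the first one uniformly in $|\arg x|\le\pi/4$.
\end{lemma}

\begin{proof}
Analyticity is clear. With $\xi=x/|x|$, the substitution $r=e^{-u/(2|x|)}$ gives
$$
\mu(x)=\xi\int_0^\infty e^{-\xi u}\p_0(e^{-u/(2|x|)})\,du,
$$
which proves the claims for real $x$. Let $\ell=1+\log(2|x|)$. For $|x|^{-1/2}\le u\le|x|^{1/2}$,
$$
\p_0(e^{-u/(2|x|)})=\big(\ell-\log u+O(u/|x|)\big)^{-\g}=\ell^{-\g}\Big(1+\frac{\g\log u}\ell+O\Big(\frac{1+\log^2u}{\ell^2}\Big)\Big).
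$$
The remaining values of $u$ contribute $O(|x|^{-1/2})$. Since $\xi\int_0^\infty e^{-\xi u}\log u\,du=-\g_E-\log\xi$, we obtain
$$
\mu(x)^{-\gi}=\ell+\g_E+\log\xi+O(1/\ell)=\log(x/\kappa)+o(1).
$$
By Cauchy's estimates, $y(x):=\mu(x)^{-\gi}$ satisfies $xy'\to1$ and $x^2y''\to-1$ on the positive axis. As $\Xi$ is the inverse function of $y$, the relations for $\Xi$, $\Xi'$ and $\Xi''$ follow.
\end{proof}

\end{document}
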